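\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title[Necessary and sufficient conditions for boundedness in Orlicz spaces]{Necessary and sufficient conditions for the boundedness of solutions to Dirichlet, Neumann and Robin problems in Orlicz spaces}
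\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliptic equations in divergence form, with coercivity prescribed by a Young function and with lower order terms of critical growth, are studied under Dirichlet, Neumann and Robin conditions. We give conditions on the data and on the nonlinearities under which every weak solution is bounded, and we prove that they are necessary. No doubling condition is imposed on the Young function or on its conjugate. For nearly linear growth, boundedness depends on the size of certain constants, and we find their thresholds. We also determine how far the zero order term in the coercivity condition can exceed the critical growth when it acts alone.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the question of when all weak solutions to the equation
\begin{equation}\label{eq}
-\dive \cA(x,u,\nabla u)=\cB(x,u,\nabla u)\quad\text{in }\Om
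\end{equation}
are bounded. The set $\Om\subset\R^n$, $n\ge2$, is open and has finite measure. The equation is coupled with bounded Dirichlet data, with the Neumann condition $\cA\cdot\nu=0$, or with the Robin condition $\cA\cdot\nu=\cC(x,u)$, where $\nu$ is the outer normal.

The Carath\'eodory functions $\cA,\cB,\cC$ are assumed to satisfy, for a.e.\ $x$, all $\xi\in\R^n$ and all $t$ with $|t|$ larger than some $t_0$,
\begin{align}
\cA(x,t,\xi)\cdot\xi&\ge A(|\xi|)-B(|t|),\label{hA}\\
\sgn(t)\,\cB(x,t,\xi)&\le f(x)+C(|t|)+\theta\,\frac{A(|\xi|)}{|t|},\label{hB}\\
\sgn(t)\,\cC(x,t)&\le g(x)+F(|t|).\label{hC}
\end{align}
Here $A$ is a Young function, $B,C,F:[0,\infty)\to[0,\infty)$ are non-decreasing, $f\in L^1(\Om)$ and $g\in L^1(\partial\Om)$ are nonnegative, and $\theta\ge0$.

The case of power growth goes back to \cite{LU}; for critical growth on the boundary see \cite{MW}. For a general Young function and Dirichlet conditions, the role of the datum $f$ was analyzed by Talenti \cite{Ta79}. Nonlinearities in $u$ were treated by Talenti \cite{Ta90} and by Cianchi \cite{Ci97}, who identified their critical growth. The work closest to ours is that of Barletta, Cianchi and Marino \cite{BCM}. They allow for data and critical nonlinearities at the same time, under all three boundary conditions. Their conditions are sufficient ones, and their theorem on Robin problems requires $A$ to satisfy the $\nabla_2$-condition. Later contributions concern other settings, such as local boundedness under unbalanced Orlicz growth \cite{CS,Gi}, logarithmic double phase operators \cite{HKW}, and quadratic growth with Morrey data \cite{BRST}. To our knowledge, the three theorems of \cite{BCM} are the most general ones available for the problems considered here.

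We attach to each of $f$, $g$ and $F$ an index in $[0,\infty]$, defined in Subsection \ref{s:ind}. For the Robin problem, with $B$ and $C$ of at most critical growth, our criterion for boundedness is
\[
\theta+\frac{[f]_n}{\kappa}+q\,\big([g]_\partial+[F]_T\big)<1,
\]
where $\kappa$ and $q$ are an isoperimetric and a trace constant of $\Om$. This criterion and its Dirichlet and Neumann versions contain the theorems of \cite{BCM}, and go beyond them in four respects.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item The conditions on $f$, $g$, $F$ and $C$ are necessary. We obtain a characterization in every open set for the Dirichlet problem, in every Lipschitz domain for the Robin problem, and in every Maz'ya class for the Neumann problem (Corollary \ref{cor}).
\item The $\nabla_2$-condition is removed from the Robin problem. It cannot simply be erased from the statement in \cite{BCM}, which would then be false (Example \ref{ex:rob}).
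\item More data are admissible. For instance, when $A$ grows like $t^n$, the logarithmic exponents required of $f$ and $g$ are lowered to their optimal values (Examples \ref{ex:dir} and \ref{ex:rob}).
\item If $C=F=0$ and $\theta=0$, then $B$ may be supercritical. The exact condition is the divergence of an integral (Theorem \ref{t:B}).
\end{enumerate}
The borderline and mixed cases that we do not decide are listed in Remark \ref{r:open}.

As in \cite{Ma69,Ta79,BCM}, we test the equation with truncations of the solution and apply isoperimetric inequalities to its level sets. Instead of solving a differential inequality, we then count levels. If a function of finite energy is unbounded, its mean gradient is very large on most of its high level surfaces. On one such surface, the flux is larger than the lower order terms can produce, which is a contradiction. No Orlicz--Sobolev embedding is needed, and this is why the constants can be tracked. Necessity is proved by superposing profiles that concentrate at a point and have summable energies.

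\section{Orlicz--Sobolev background}

Throughout, $\alpha\ge n$ and $\alpha'=\alpha/(\alpha-1)$. For Dirichlet and Robin problems, $\alpha=n$. The volume of the unit ball of $\R^n$ is $\omega_n$, and $c$ denotes a positive constant that may change from line to line.

\subsection{Young functions}
A Young function is a convex, left-continuous function $A:[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not constant in $(0,\infty)$. Its conjugate is $\widetilde A(y)=\sup_t(yt-A(t))$, and $A^{-1}$ is its right-continuous inverse. We always assume that
\begin{equation}\label{div}
\int^\infty\Big(\frac t{A(t)}\Big)^{\frac1{\alpha-1}}dt=\infty .
\end{equation}
If \eqref{div} fails, boundedness follows from an embedding theorem; see \cite[Section 2.4]{BCM}. By \eqref{div}, $A$ is finite-valued. Set
\[
b(t)=\frac{A(t)}t,\qquad b(0)=b(0+),\qquad b^{-1}(y)=\sup\{t\ge0:\ b(t)\le y\},
\]
with $\sup\emptyset=0$. The function $b$ is continuous, non-decreasing, and positive for large $t$. Define
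\[
H(t)=\Big(\int_0^t(1+b(\tau))^{-\frac1{\alpha-1}}d\tau\Big)^{1/\alpha'},\qquad A_\alpha=A\circ H^{-1},\qquad \beta=b\circ H^{-1}.
\]
Since $H$ is a concave increasing bijection of $[0,\infty)$, $A_\alpha$ is a Young function. Up to equivalence near infinity, $A_\alpha$ is the Sobolev conjugate of \cite{Ci97}, and, for $\alpha=n$, $A_T(t)=\int_0^t\beta$ is the trace conjugate of \cite{Ci10}. Using $1+b$ in place of $b$ just avoids modifying $A$ near $0$.

\begin{lemma}\label{l:conj}
One has $(s\beta(s))^{\alpha'}\le A_\alpha(2s)$ for $s>0$, and $A_\alpha(s)\le c\,(s\beta(s))^{\alpha'}$ for large $s$.
\end{lemma}

\begin{proof}
Let $T=H^{-1}(s)$ and $T'=H^{-1}(2s)$. Then
\[
T\,(1+b(T))^{-\frac1{\alpha-1}}\le s^{\alpha'}\le H(T')^{\alpha'}-H(T)^{\alpha'}\le T'\,(1+b(T))^{-\frac1{\alpha-1}}.
\]
Multiply by $b(T)(1+b(T))^{1/(\alpha-1)}$. It remains to note that $Tb(T)=A_\alpha(s)$, that $T'b(T)\le A_\alpha(2s)$, and that $1+b(T)\le c\,b(T)$ for large $s$.
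\end{proof}

\subsection{Rearrangements and indices}\label{s:ind}
We denote by $f^*$ the decreasing rearrangement of $f$, and set $f^{**}(s)=\frac1s\int_0^sf^*$. Functions on $\partial\Om$ are rearranged with respect to $\HH$. With $\inf\emptyset=\infty$, define
\begin{align*}
[f]_\alpha&=\inf\Big\{\lambda>0:\ \int_0b^{-1}\Big(\frac{s^{1/\alpha}f^{**}(s)}\lambda\Big)\frac{ds}{s^{1/\alpha'}}<\infty\Big\},\\
[g]_\partial&=\inf\Big\{\lambda>0:\ \int_0b^{-1}\Big(\frac{g^{**}(s)}\lambda\Big)\frac{ds}{s^{\frac{n-2}{n-1}}}<\infty\Big\},\\
[F]_T&=\inf_{\sigma>0}\ \limsup_{t\to\infty}\frac{F(t)}{\beta(\sigma t)}.
\end{align*}
The first integral is of the type arising in Talenti's estimates \cite{Ta79}. The indices are monotone and positively homogeneous.

We write $A\in\nabla_2$ if $A(2t)\ge cA(t)$ for some $c>2$ and all large $t$. In this case there is $N>1$ such that $b(Nt)\ge2b(t)$ for large $t$. Hence $b^{-1}(2y)\le Nb^{-1}(y)+c$ and, as $H^{-1}$ is convex, $\beta(Nt)\ge2\beta(t)$ for large $t$. It follows that
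\begin{equation}\label{01}
\text{if $A\in\nabla_2$, then each index is either $0$ or $\infty$.}
\end{equation}

\subsection{Orlicz--Sobolev classes and domains}\label{s:dom}
The class $V^1K^A(\Om)$ consists of the weakly differentiable functions $u$ with $\int_\Om A(|\nabla u|)\,dx<\infty$. Those whose extension by $0$ belongs to $V^1K^A(\R^n)$ form the class $V^1_0K^A(\Om)$.

Let $P(E;\Om)$ denote relative perimeter. A bounded open set belongs to the Maz'ya class $\mathcal J_{1/\alpha'}$ if $\min\{|E|,|\Om\setminus E|\}^{1/\alpha'}\le cP(E;\Om)$ for all measurable $E\subset\Om$. For such a set, $\kappa$ denotes any positive constant such that
\begin{equation}\label{iso}
\kappa|E|^{1/\alpha'}\le P(E;\Om)\quad\text{whenever $|E|$ is sufficiently small.}
\end{equation}
The cusp
\begin{equation}\label{cusp}
\Om^\alpha=\{(x',x_n):\ 0<x_n<1,\ |x'|<x_n^\gamma\},\qquad \gamma=\tfrac{\alpha-1}{n-1},
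\end{equation}
belongs to $\mathcal J_{1/\alpha'}$ \cite[Section 5.3.3]{Ma}.

Following \cite{BCM}, a bounded open set is called admissible if $\HH(\partial\Om)<\infty$, $\HH(\partial\Om\setminus\partial^M\Om)=0$, and
\[
\min\{\HH(\partial^ME\cap\partial\Om),\HH(\partial\Om\setminus\partial^ME)\}\le cP(E;\Om)
\]
for all measurable $E\subset\Om$, where $\partial^M$ is the essential boundary. Lipschitz domains are admissible. An admissible domain belongs to $\mathcal J_{1/n'}$. Functions with integrable gradient in it have traces, and traces commute with truncations. Moreover, there is a constant $q$ such that
\begin{equation}\label{tr}
\int_{\partial\Om}|z|\,d\HH\le q\int_\Om|\nabla z|\,dx\quad\text{if $z\in W^{1,1}(\Om)$ and $|\{z\ne0\}|$ is sufficiently small.}
\end{equation}
See \cite[Section 5.10]{Z}, \cite[Chapter 9]{Ma} and \cite[Section 2.4]{BCM}. If $\partial\Om$ is of class $C^1$, every $q>1$ will do (cf.\ \cite{AG}). To see this, apply the divergence theorem to $|z|X$, where $X$ is smooth, $|X|\le1$ and $X\cdot\nu$ is close to $1$, and use $\int_\Om|z|\le c|\{z\ne0\}|^{1/n}\int_\Om|\nabla z|$.

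\section{Main results}

A weak solution is a function $u\in V^1K^A(\Om)$ such that
\begin{equation}\label{weak}
\int_\Om\cA(x,u,\nabla u)\cdot\nabla\phi\,dx=\int_\Om\cB(x,u,\nabla u)\,\phi\,dx+\int_{\partial\Om}\cC(x,u)\,\phi\,d\HH
\end{equation}
for all test functions $\phi$, the integrals being absolutely convergent. The test functions range over $V_0^1K^A(\Om)$ for the Dirichlet problem, and over $V^1K^A(\Om)$ otherwise. The last integral is present only for the Robin problem. Conditions \eqref{hA}--\eqref{hC} and \eqref{div} are standing assumptions. We say that $B$ and $C$ are at most critical if, for some $\sigma>0$,
\begin{equation}\label{crit}
B(t)+tC(t)\le A_\alpha(\sigma t)\quad\text{for large }t.
\end{equation}

\subsection{Dirichlet problems}
We say that $u$ has bounded Dirichlet data if
\begin{equation}\label{phit}
\phi_t=\sgn(u)(|u|-t)_+
\end{equation}
belongs to $V_0^1K^A(\Om)$ for all large $t$. This is the form in which the condition $u=u_0$ on $\partial\Om$, with $u_0$ bounded, is used in \cite{BCM}.

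\begin{theorem}\label{t:D}
Let $|\Om|<\infty$. Assume that \eqref{crit} holds with $\alpha=n$, and that
\begin{equation}\label{cD}
\theta+\frac{[f]_n}{n\omega_n^{1/n}}<1 .
\end{equation}
Then every weak solution with bounded Dirichlet data belongs to $L^\infty(\Om)$.
\end{theorem}

\begin{example}\label{ex:dir}
If $A(t)=t^p$ with $1<p<n$, then $[f]_n=0$ exactly when $f$ belongs to the Lorentz space $L^{\frac np,\frac1{p-1}}(\Om)$.

Now let $A(t)\approx t^n(\log t)^\delta$ near infinity, with $\delta\le n-1$. Let $f^{**}(s)\le c\,s^{-1}(\log\frac1s)^{-\eta}$ near $0$, with $\eta>0$. Since $b^{-1}(y)\approx(y(\log y)^{-\delta})^{1/(n-1)}$, we have $[f]_n=0$ as soon as $\eta+\delta>n-1$. The condition in \cite[Example 3.4]{BCM} is $\eta+\delta>n-\frac1n$. By Theorem \ref{t:nec} below, $n-1$ is the exact threshold.
\end{example}

\subsection{Neumann problems}

\begin{theorem}\label{t:N}
Let $\Om\in\mathcal J_{1/\alpha'}$, and let $\kappa$ be as in \eqref{iso}. Assume that \eqref{crit} holds, and that
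\begin{equation}\label{cN}
\theta+\frac{[f]_\alpha}\kappa<1 .
\end{equation}
Then every weak solution to the Neumann problem belongs to $L^\infty(\Om)$.
\end{theorem}

\begin{remark}\label{r:BCM}
Theorems \ref{t:D} and \ref{t:N} contain \cite[Theorems 3.1 and 3.5]{BCM}. In that paper the last term of \eqref{hB} is a product $D(|t|)E(|\xi|)$ of increasing functions. The assumptions made there and Young's inequality give $tD(t)E(s)\le A(s)+A_\alpha(\sigma t)$ for large $t$. Using this at $t/\theta$, for any $\theta\in(0,1)$, we get
\[
D(t)E(s)\le\theta\frac{A(s)}t+\frac{A_\alpha(\sigma t/\theta)}t .
\]
Thus \eqref{hB} and \eqref{crit} hold, with $\theta$ as small as we please.

As for $f$, it is assumed in \cite{BCM} that $f^{**}(s)\le cM^{-1}(1/s)$ for a Young function $M$, and that an integral dominating
\[
\int_0A^{-1}\Big(\frac1s\int_s^{2s}\widetilde A\big(\lambda r^{-1/\alpha'}sM^{-1}(1/s)\big)dr\Big)\frac{ds}{s^{1/\alpha'}}
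\]
converges for every $\lambda>0$. If $b(t)\le y$, then $\widetilde A(2y)\ge2yt-A(t)\ge A(t)$. Therefore
\begin{equation}\label{bA}
b^{-1}(y)\le A^{-1}(\widetilde A(2y)),
\end{equation}
and that assumption implies $[f]_\alpha=0$.
\end{remark}

\subsection{Robin problems}

\begin{theorem}\label{t:R}
Let $\Om$ be admissible, and let $\kappa$ and $q$ be as in \eqref{iso} and \eqref{tr}, with $\alpha=n$. Assume that \eqref{crit} holds, and that
\begin{equation}\label{cR}
\theta+\frac{[f]_n}\kappa+q\big([g]_\partial+[F]_T\big)<1 .
\end{equation}
Then every weak solution to the Robin problem belongs to $L^\infty(\Om)$.
\end{theorem}

\begin{remark}
Theorem \ref{t:R} contains \cite[Theorem 3.8]{BCM}. The condition $F(t)\le A_T(\sigma t)/t$ imposed there amounts to $[F]_T<\infty$. The condition on $g$ entails that $g^{**}(s)\le cN^{-1}(1/s)$ for a Young function $N$ with
\[
\int_0A^{-1}\big(\tfrac1{n'}\widetilde A(N^{-1}(1/s))\big)\,s^{-\frac{n-2}{n-1}}ds<\infty .
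\]
By \eqref{bA}, this gives $[g]_\partial<\infty$. Since $A\in\nabla_2$ in that theorem, both indices vanish by \eqref{01}.
\end{remark}

\begin{example}\label{ex:rob}
If $A(t)=t^p$ with $1<p<n$, then $[g]_\partial=0$ exactly when $g\in L^{\frac{n-1}{p-1},\frac1{p-1}}(\partial\Om)$. If $A$ is as in the second part of Example \ref{ex:dir} and $g^{**}(s)\le c\,s^{-1}(\log\frac1s)^{-\eta}$ near $0$, then $\eta+\delta>n-1$ suffices. The condition in \cite[Example 3.9]{BCM} is $\eta+\delta>n+1-\frac1n$.

Next, let $A(t)\sim t(\log t)^\delta$ as $t\to\infty$, with $\delta>0$, so that $A\notin\nabla_2$. Then $\log H^{-1}(\sigma t)\sim n'\log t$ and $\log b^{-1}(y)\sim y^{1/\delta}$, whence
\[
[F]_T=\limsup_{t\to\infty}\frac{F(t)}{(n'\log t)^\delta},\qquad
[g]_\partial=\limsup_{s\to0}\frac{g^{**}(s)}{\big(\frac1{n-1}\log\frac1s\big)^\delta}.
\]
Take a $C^1$ domain, $f=g=0$, $\theta=0$ and $F(t)=L(\log t)^\delta$ for large $t$, and assume \eqref{crit}. If $L<(n')^\delta$, all solutions are bounded. If $L>(n')^\delta$, Theorem \ref{t:nec} provides a problem with an unbounded solution. Yet the condition on $F$ in \cite{BCM} is satisfied for every $L$.
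\end{example}

\subsection{Supercritical coercivity terms}

\begin{theorem}\label{t:B}
Suppose that $C=F=0$ and $\theta=0$. Then Theorems \ref{t:D}, \ref{t:N} and \ref{t:R} remain true if \eqref{crit} is replaced by the weaker condition
\begin{equation}\label{osg}
\int^\infty\bigg(\frac t{A_\alpha^{-1}(B(t))}\bigg)^\alpha\frac{dt}t=\infty .
\end{equation}
\end{theorem}

For instance, if $A(t)=t^p$ with $1\le p<n=\alpha$, and $B(t)=t^{\frac{np}{n-p}}(\log t)^\eta$ for large $t$, then \eqref{osg} holds if and only if $\eta\le\frac p{n-p}$.

\subsection{Necessity of the assumptions}
For the converse results we normalize $A$ near $0$ by requiring that
\begin{equation}\label{norm}
A(t)>0\ \text{ for }t>0,\qquad b(0)=0 .
\end{equation}
The growth of $A$ at infinity is not restricted by \eqref{norm}; in particular, it may be linear.

\begin{theorem}\label{t:nec}
Assume \eqref{div} and \eqref{norm}. In each of the cases below there is a problem with an unbounded weak solution. It satisfies $|\cA(x,t,\xi)|\le c\,b(c|\xi|)$, and it satisfies \eqref{hA}--\eqref{hC} with $\theta=0$ and with only the named function among $f,C,B,g,F$ different from zero. The functions $f$ and $g$ are to be replaced by suitable functions $\tilde f$ and $\tilde g$ with $\tilde f^*\le f^*$ and $\tilde g^*\le g^*$.

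{\rm(1)} Let $\Om$ be any open set of finite measure, $\alpha=n$ and $\kappa_0=n\omega_n^{1/n}$. Alternatively, let $\Om=\Om^\alpha$ and $\kappa_0=\alpha^{1/\alpha'}\omega_{n-1}^{1/\alpha}$. The cases are:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=3em]
\item $[f]_\alpha>\kappa_0$;
\item there is no $\sigma$ such that $tC(t)\le A_\alpha(\sigma t)$ for all large $t$;
\item $B$ does not satisfy \eqref{osg}.
\end{enumerate}
The solution solves the Neumann problem. In the first alternative it is constant near $\partial\Om$, so it also solves the Dirichlet problem, and the Robin problem with $\cC=0$.

{\rm(2)} Let $\Om$ be a bounded Lipschitz domain whose boundary is, near some point, the graph of a function with Lipschitz constant $\ell$. The cases, for the Robin problem, are:
\begin{enumerate}[label={\rm(\alph*)},leftmargin=3em,start=4]
\item $[g]_\partial>\sqrt{1+\ell^2}$;
\item $[F]_T>\sqrt{1+\ell^2}$.
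\end{enumerate}
\end{theorem}

Thus \eqref{osg} is optimal, and so is the constant $n\omega_n^{1/n}$ in \eqref{cD}. In a $C^1$ domain, $\ell$ can be taken arbitrarily small and $q$ arbitrarily close to $1$. Hence the exact threshold for each of $[g]_\partial$ and $[F]_T$ is $1$.

\begin{corollary}\label{cor}
Let $\Om$ be a bounded Lipschitz domain. Assume \eqref{div} with $\alpha=n$, and \eqref{norm}. Let $\theta<1$, and let $B(t)\le tC(t)$ for large $t$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=2.5em]
\item Whenever $N>0$, $\tilde f^*\le f^*$ and $\tilde g^*\le g^*$, all weak solutions to all Robin problems that satisfy \eqref{hA}--\eqref{hC}, with $N\tilde f,N\tilde g,NF$ in place of $f,g,F$, are bounded.
\item Condition \eqref{crit} holds, and $[f]_n=[g]_\partial=[F]_T=0$.
\end{enumerate}
If $A\in\nabla_2$, it suffices to take $N=1$ in {\rm(i)}. With $g$ and $F$ omitted, the same equivalence holds for the Dirichlet problem in any open set of finite measure. With $\alpha$ in place of $n$, it also holds for the Neumann problem, when $\Om$ ranges over $\mathcal J_{1/\alpha'}$ and only $f^*$ is prescribed.
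\end{corollary}

\begin{proof}
Theorems \ref{t:D}, \ref{t:N} and \ref{t:R} show that (ii) implies (i). If \eqref{crit} fails, we are in case (b) of Theorem \ref{t:nec}. If an index is positive, we are in case (a), (d) or (e) after multiplying by a large $N$. By \eqref{01}, no multiplication is needed if $A\in\nabla_2$.
\end{proof}

\begin{remark}\label{r:open}
One cannot allow $\theta>1$. Indeed, for $n\ge3$ and $\theta>1$, the function $u=|x|^{-(n-2)/(1+\theta)}$ has finite Dirichlet integral in the unit ball and solves $-\Delta u=\theta|\nabla u|^2/u$.

We do not decide the case of equality in \eqref{cD}, \eqref{cN} and \eqref{cR}, nor do we claim that the sums there are optimal when several of their terms are positive. We also do not characterize the admissible pairs $(B,C)$ with $B$ supercritical and $C\ne0$, or the admissible products $D(|t|)E(|\xi|)$ of Remark \ref{r:BCM}.
\end{remark}

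\section{Level sets of unbounded functions}\label{s:lev}

The three boundary conditions are treated together. In the Dirichlet case we put $\kappa=n\omega_n^{1/n}$. In the Dirichlet and Neumann cases we put $q=0$ and omit all boundary integrals.

Let $u\in V^1K^A(\Om)$ be essentially unbounded, with bounded Dirichlet data in the Dirichlet case. No equation is used in this section. Set $v=|u|$ and
\[
\Om_t=\{v>t\},\qquad \Gamma_t=\{x\in\partial\Om:\ v(x)>t\},\qquad \mu(t)=|\Om_t|,\qquad \cE(t)=\int_{\Om_t}A(|\nabla u|)\,dx .
\]
Then $\mu>0$, and $\mu(t)$ and $\cE(t)$ tend to $0$ as $t\to\infty$. Let $P(t)$ be the perimeter of $\Om_t$, taken in $\R^n$ in the Dirichlet case and relative to $\Om$ otherwise. We only consider levels $t>t_*$, where $t_*$ is large.

By the coarea formula, $\int_{\{v\in S\}}|\nabla u|\,dx=\int_SP\,dt$ for Borel sets $S\subset(t_*,\infty)$. In particular, $P$ is integrable. For a.e.\ $t>t_*$,
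\begin{equation}\label{geo}
\kappa\mu(t)^{1/\alpha'}\le P(t)\qquad\text{and, in the Robin case,}\qquad \HH(\Gamma_t)\le qP(t).
\end{equation}
The first inequality is the isoperimetric one. The second follows from \eqref{tr}, on taking $z=\min\{(v-t)_+,h\}$, dividing by $h$ and letting $h\to0$.

We claim that $-\mu'>0$ a.e. Take a Borel set $S$ of full measure in $\{t>t_*:\mu'(t)=0\}$ that is not charged by the singular part of $-d\mu$. Then $|\{v\in S\}|=0$, so that $\int_SP=0$. Since $P>0$, we get $|S|=0$, as claimed.

We may therefore define, for a.e.\ $t>t_*$, the mean gradient and the flux at level $t$:
\[
W(t)=\frac{P(t)}{-\mu'(t)}\in(0,\infty),\qquad \Phi(t)=b(W(t))P(t)=A(W(t))\,(-\mu'(t)).
\]
Apply Jensen's inequality on $\{t<v\le t+h\}$ and let $h\to0$. This gives
\begin{equation}\label{jen}
\Phi\le-\cE'\ \text{ a.e.},\qquad\text{and hence}\qquad\int_t^\infty\Phi\,d\tau\le\cE(t).
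\end{equation}

Let $d\mm=-\mu'(t)\,dt$. For every interval $I$ one has $\mm(\{t:\mu(t)\in I\})\le|I|$. So the image of $\mm$ under $\mu$ is dominated by Lebesgue measure. Moreover, by \eqref{geo},
\begin{equation}\label{count}
|S|=\int_S\frac WP\,d\mm\le\frac1\kappa\int_SW\mu^{-1/\alpha'}\,d\mm
\end{equation}
for every measurable set $S$ of levels.

The first lemma says that a moderate gradient occurs on few levels. The use of H\"older's inequality in its proof is modeled on the way $H$ arises in \cite{Ci97}.

\begin{lemma}\label{l:few}
If $W\le T$ on a measurable set $S\subset(t_*,\infty)$, then
\begin{equation}\label{few}
|S|\le\frac\alpha\kappa\,H(T)\Big(\int_S(P+\Phi)\,dt\Big)^{1/\alpha}.
\end{equation}
In particular, there is a function $\eps(t)$, tending to $0$ as $t\to\infty$, such that
\begin{equation}\label{few2}
|\{\tau>t:\ W(\tau)\le H^{-1}(s)\}|\le\eps(t)\,s\quad\text{for all }s>0 .
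\end{equation}
\end{lemma}

\begin{proof}
Let $S_y=S\cap\{W>y\}$. The image under $\mu$ of the restriction of $\mm$ to $S_y$ has density at most $1$ and mass $\mm(S_y)$. Hence $\int_{S_y}\mu^{-1/\alpha'}d\mm\le\alpha\,\mm(S_y)^{1/\alpha}$. By \eqref{count}, Fubini's theorem and H\"older's inequality,
\[
|S|\le\frac\alpha\kappa\int_0^T\mm(S_y)^{1/\alpha}dy\le\frac\alpha\kappa H(T)\Big(\int_0^T(1+b(y))\,\mm(S_y)\,dy\Big)^{1/\alpha}.
\]
The last integral is at most $\int_SW(1+b(W))\,d\mm=\int_S(P+\Phi)\,dt$. This proves \eqref{few}. Since $P+\Phi$ is integrable, \eqref{few2} follows.
\end{proof}

\begin{lemma}\label{l:tail}
Let $\sigma>0$ and $\delta\in(0,1)$, and set $G(t)=\mu(t)A_\alpha(2\sigma t)$. As $t\to\infty$, one has $G(t)\to0$ and
\begin{equation}\label{tail1}
\int_{\Om_t}A_\alpha(\sigma v)\,dx\le G(t)+o(1)\,\cE(t).
\end{equation}
In the Robin case, for large $t$,
\begin{equation}\label{tail2}
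\int_{\Gamma_t}\beta(\sigma v)(v-t)\,d\HH\le\frac q{1-\delta}\big(\cE(t)+G(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $t$ be so large that $2\sigma\eps(t)\le\delta$, and let $l\ge2t$. By \eqref{few2}, the levels $\tau\in(t,l)$ with $W(\tau)\le H^{-1}(\sigma l)$ have measure at most $\eps(t)\sigma l\le\delta(l-t)$. At the remaining levels $b(W)\ge\beta(\sigma l)$. Thus
\begin{equation}\label{point}
(1-\delta)\,\beta(\sigma l)\,(l-t)\le\int_t^lb(W)\,d\tau\qquad\text{for }l\ge2t .
\end{equation}
By Lemma \ref{l:conj} and \eqref{point}, $A_\alpha(\sigma l)^{1/\alpha'}\le c\int_t^lb(W)\,d\tau$ for $l\ge2t$. Take $l=v(x)$, and use Minkowski's integral inequality, \eqref{geo} and \eqref{jen}:
\[
\Big(\int_{\Om_{2t}}A_\alpha(\sigma v)\,dx\Big)^{1/\alpha'}\le c\int_t^\infty b(W)\mu^{1/\alpha'}d\tau\le c\,\cE(t).
\]
The integral over $\Om_t\setminus\Om_{2t}$ is at most $G(t)$, and \eqref{tail1} follows. As $\sigma$ is arbitrary, $A_\alpha(2\sigma v)$ is integrable, so that $G(t)\to0$.

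Next, let $T=H^{-1}(2\sigma t)$. If $b(W)$ is replaced by $b(\max\{W,T\})$, inequality \eqref{point} holds for every $l>t$. Take $l=v(x)$ and integrate over $\Gamma_t$. By Fubini's theorem and \eqref{geo},
\[
(1-\delta)\int_{\Gamma_t}\beta(\sigma v)(v-t)\,d\HH\le q\int_t^\infty b(\max\{W,T\})P\,d\tau .
\]
The last integrand equals $\Phi$ where $W\ge T$. Elsewhere it is at most $A(T)(-\mu')$. Since $A(T)\mu(t)=G(t)$, we obtain \eqref{tail2}.
\end{proof}

The last lemma concerns the non-increasing function
\[
\cD(t)=\int_{\Om_t}f\,dx+\int_{\Gamma_t}g\,d\HH .
\]

\begin{lemma}\label{l:data}
Let $\lambda_1>[f]_\alpha$, $\lambda_2>[g]_\partial$ and $\lambda=\lambda_1/\kappa+q\lambda_2$. There is a set $S_0$ of levels such that $|S_0\cap(t,\infty)|\to0$ as $t\to\infty$, and
\begin{equation}\label{data}
\cD(t)\le\lambda\Phi(t)\quad\text{for a.e. }t\in(t_*,\infty)\setminus S_0 .
\end{equation}
\end{lemma}

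\begin{proof}
Set
\[
w_0(s)=b^{-1}\big(s^{1/\alpha}f^{**}(s)/\lambda_1\big)+b^{-1}\big(g^{**}(q\kappa s^{1/n'})/\lambda_2\big),
\]
where the second term is present only in the Robin case. By the definition of the indices and a change of variables, $\int_0w_0(s)s^{-1/\alpha'}ds<\infty$. Let $S_0=\{t:W(t)\le w_0(\mu(t))\}$. By \eqref{count},
\[
|S_0\cap(t,\infty)|\le\frac1\kappa\int_0^{\mu(t)}w_0(s)s^{-1/\alpha'}ds\to0 .
\]
For a.e.\ $t\notin S_0$, the Hardy--Littlewood inequality and \eqref{geo} yield
\begin{align*}
\int_{\Om_t}f\,dx&\le\mu f^{**}(\mu)\le\frac P\kappa\,\mu^{1/\alpha}f^{**}(\mu)\le\frac{\lambda_1}\kappa P\,b(W),\\
\int_{\Gamma_t}g\,d\HH&\le qP\,g^{**}(qP)\le qP\,g^{**}(q\kappa\mu^{1/n'})\le q\lambda_2P\,b(W).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{t:D}, \ref{t:N}, \ref{t:R} and \ref{t:B}}

Suppose, by contradiction, that $u$ is an unbounded weak solution. We keep the notation of Section \ref{s:lev}. For large $t$ and $h>0$, the function $\sgn(u)\min\{(v-t)_+,h\}$ is a test function. Insert it in \eqref{weak}, use \eqref{hA}--\eqref{hC}, divide by $h$, and let $h\to0$. By \eqref{jen}, for a.e.\ large $t$,
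\begin{equation}\label{flux}
\Phi(t)\le B(t)(-\mu'(t))+\cD(t)+\int_{\Om_t}\Big(C(v)+\theta\frac{A(|\nabla u|)}v\Big)dx+\int_{\Gamma_t}F(v)\,d\HH .
\end{equation}

\begin{proof}[Proof of Theorems \ref{t:D}, \ref{t:N} and \ref{t:R}]
Choose $\lambda_1,\lambda_2,\lambda$ as in Lemma \ref{l:data}, together with $\lambda_3>[F]_T$ and $\delta\in(0,1)$, in such a way that
\begin{equation}\label{small}
\theta+\lambda+\frac{q\lambda_3}{1-\delta}<1 .
\end{equation}
Fix $\sigma$ so large that \eqref{crit} holds and $F(t)\le\lambda_3\beta(\sigma t)$ for large $t$.

\emph{Step 1: the energy.} Testing \eqref{weak} with the function $\phi_t$ from \eqref{phit} gives
\[
\cE(t)\le\int_{\Om_t}A_\alpha(\sigma v)\,dx+\theta\,\cE(t)+\int_t^\infty\cD\,d\tau+\lambda_3\int_{\Gamma_t}\beta(\sigma v)(v-t)\,d\HH .
\]
By \eqref{data}, \eqref{jen} and the monotonicity of $\cD$,
\[
\int_t^\infty\cD\,d\tau\le\lambda\cE(t)+|S_0\cap(t,\infty)|\,\cD(t).
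\]
We estimate the other two integrals by Lemma \ref{l:tail}. Thanks to \eqref{small}, all multiples of $\cE(t)$ can be absorbed, and we find that
\begin{equation}\label{en}
\cE(t)\le c\,G(t)+o(1)\,\cD(t)\qquad\text{as }t\to\infty .
\end{equation}

\emph{Step 2: the flux.} By \eqref{crit} and \eqref{tail1}, the integral over $\Om_t$ in \eqref{flux} is at most $c(\cE(t)+G(t))/t$. In the integral over $\Gamma_t$, distinguish $v\le2t$ from $v>2t$, and note that $1\le(v-t)/t$ in the latter case. By \eqref{geo} and \eqref{tail2},
\[
\int_{\Gamma_t}F(v)\,d\HH\le q\lambda_3\beta(2\sigma t)P(t)+\frac ct\big(\cE(t)+G(t)\big).
\]
Furthermore, Lemma \ref{l:conj} and \eqref{geo} give
\[
\frac{G(t)}t=G(t)^{1/\alpha}\,\mu(t)^{1/\alpha'}\,\frac{A_\alpha(2\sigma t)^{1/\alpha'}}t\le c\,G(t)^{1/\alpha}\beta(2\sigma t)P(t),
\]
and $G(t)\to0$. Combining these bounds with \eqref{flux} and \eqref{en}, we get, for a.e.\ large $t$,
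\begin{equation}\label{flux2}
\Phi(t)\le A_\alpha(\sigma t)(-\mu'(t))+\big(q\lambda_3+o(1)\big)\beta(2\sigma t)P(t)+\big(1+o(1)\big)\cD(t).
\end{equation}

\emph{Step 3: the choice of a level.} Fix $L\ge2$ with $\frac1L+q\lambda_3+\lambda<1$. Call $t$ good if $t\notin S_0$ and $W(t)>H^{-1}(L\sigma t)$. By \eqref{few2}, the levels in $(s,2s)$ that are not good have measure at most
\[
|S_0\cap(s,\infty)|+2L\sigma s\,\eps(s),
\]
which is less than $s$ for large $s$. So there are arbitrarily large good levels at which \eqref{data} and \eqref{flux2} hold. At such a level $0<\Phi(t)<\infty$, and
\[
\Phi(t)\ge A_\alpha(L\sigma t)(-\mu'(t))\ge L\,A_\alpha(\sigma t)(-\mu'(t)),\qquad \Phi(t)\ge\beta(2\sigma t)P(t).
\]
Dividing \eqref{flux2} by $\Phi(t)$ yields $1\le\frac1L+q\lambda_3+\lambda+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Apply Lemma \ref{l:data} with $\lambda<1$. By \eqref{flux} and \eqref{data}, $(1-\lambda)A(W(t))\le B(t)$ for a.e.\ large $t\notin S_0$. Since $A=A_\alpha\circ H$ and $A_\alpha$ is convex, at these levels
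\[
(1-\lambda)H(W(t))\le A_\alpha^{-1}(B(t)).
\]
For large $j$, the set $I_j=(2^{j-1},2^j)\setminus S_0$ has measure at least $2^{j-2}$. Applying \eqref{few} to $I_j$, we get
\[
\bigg(\frac{2^j}{A_\alpha^{-1}(B(2^j))}\bigg)^\alpha\le c\int_{I_j}(P+\Phi)\,dt .
\]
The right-hand side is summable in $j$. As $B$ is monotone, this contradicts \eqref{osg}.
\end{proof}

\section{Proof of Theorem \ref{t:nec}}

By \eqref{norm} and convexity, $b$ is an increasing bijection of $[0,\infty)$ onto an interval $[0,b_\infty)$, with $b_\infty\le\infty$. The function $b^{-1}$ is its inverse, extended by $\infty$ on $[b_\infty,\infty)$. It is continuous as a map into $[0,\infty]$.

\subsection{Solutions depending on one variable}
We work near a point, taken as the origin, in a set $\Om'=\{x\in\Om:\rho(x)<2R\}$ with $R$ small. The Lipschitz function $\rho$ comes with a bounded vector field $Z$, tangent to $\partial\Om$, such that in $\Om'$
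\begin{equation}\label{model}
c\le|\nabla\rho|\le1,\qquad Z\cdot\nabla\rho=1,\qquad\dive(\rho^{1-\alpha}Z)=0,\qquad|\{\rho<r\}|=c_0r^\alpha\ \text{ for }r\le2R .
\end{equation}
Three models are used.
\begin{enumerate}[label=(\Roman*),leftmargin=3em]
\item The origin lies in $\Om$, $\alpha=n$, $\rho=|x|$, $Z=x/|x|$ and $c_0=\omega_n$.
\item $\Om=\Om^\alpha$, $\rho=x_n$, $Z=(\gamma x'/x_n,1)$ and $c_0=\omega_{n-1}/\alpha$.
\item $\alpha=n$ and, near the origin, $\Om=\{x_n>\psi(x')\}$, where $\psi(0)=0$ and $|\nabla\psi|\le\ell$. Given $\epsilon>0$, let $\Lambda=\sqrt{1+(\ell+\epsilon)^2}$. In the volume preserving coordinates $z=(x',x_n-\psi(x'))$, set $\rho=(\epsilon|z'|+z_n)/\Lambda$, $Z=z/\rho$ and $Y=\Lambda e_n$. These fields are carried to $\Om$ by the differential of $z\mapsto x$. Besides \eqref{model}, one has
\begin{equation}\label{model3}
(Y-Z)\cdot\nabla\rho=0,\qquad\dive(Y-Z)=-\frac{n-1}\rho,\qquad\HH(\partial\Om\cap\{\rho<r\})\le c_1r^{n-1}.
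\end{equation}
\end{enumerate}
In (I) and (II), $\kappa_0=\alpha c_0^{1/\alpha}$. Let $V(r)=r^\alpha/\alpha$ in (I) and (II), and $V(r)=r^{n-1}$ in (III). For nonnegative functions $\varphi$ and $w$ on $(0,R)$, put
\[
\Psi_\varphi(r)=\int_0^r\varphi\,dV,\qquad y_\varphi(r)=r^{1-\alpha}\Psi_\varphi(r),\qquad J(w)=\int_0^RA(w)\,r^{\alpha-1}dr .
\]
Finally, let $k_*=R^{\alpha-1}\min\{1,b(1)\}$.

\begin{lemma}\label{l:real}
Let $\varphi$ be non-increasing, and extend it by $0$ for $r\ge R$. Assume that
\begin{equation}\label{pair}
0<\Psi_\varphi(R)\le k_*,\qquad J(w)<\infty,\qquad b(w)\le y_\varphi\le c\,b(w)\ \text{ a.e.}
\end{equation}
Then there is a function $u\ge0$, vanishing outside $\Om'$ and satisfying $u\ge\int_\rho^Rw$ in $\{\rho<R\}$, which fulfills \eqref{weak} for all $\phi\in V^1K^A(\Om)$ with functions $\cA,\cB,\cC$ of the following kind.
\begin{itemize}[leftmargin=2em]
\item $\cA\cdot\xi\ge A(|\xi|)$ and $|\cA|\le c\,b(c|\xi|)$.
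\item $\cB(x,t)$ and $\cC(x,t)$ vanish for $t\le u(x)/2$, and for $x$ outside the closure of $\Om'$.
\item $\cB\le\varphi(\rho)$ and $\cC=0$ in {\rm(I)} and {\rm(II)}; $\cB\le0$ and $\cC\le\Lambda\varphi(\rho)$ in {\rm(III)}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Psi=\Psi_\varphi$ on $(0,R]$, let $\Psi(r)=\Psi_\varphi(R)(2-r/R)$ on $[R,2R]$, and let $y=r^{1-\alpha}\Psi$. Extend $w$ to $(R,2R)$ by $w=b^{-1}(y)\le1$. Note that $w>0$ a.e. Define $u=\int_\rho^{2R}w$ in $\Om'$, and $u=0$ elsewhere. Then $\nabla u=-w(\rho)\nabla\rho$ in $\Om'$, and $u\in V^1K^A(\Om)$ because $J(w)<\infty$.

In $\Om'$, set
\[
X=-y(\rho)Z\ \text{ in (I) and (II)},\qquad X=-y(\rho)Z-\varphi(\rho)(Y-Z)\ \text{ in (III)},
\]
and let $X=0$ elsewhere. In (III) we have $\varphi\le y$, since on $(0,R)$ the function $y$ is an average of the non-increasing function $\varphi$. Hence, in all cases,
\[
X\cdot\nabla\rho=-y(\rho),\qquad|X|\le c\,b(w(\rho)).
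\]
As $b(s)t\le A(s)+A(t)$ for $s,t\ge0$, the product $|X||\nabla\phi|$ is integrable for all $\phi\in V^1K^A(\Om)$.

We claim that, for these $\phi$,
\begin{equation}\label{id}
\int_\Om X\cdot\nabla\phi\,dx=\int_\Om\cB_0\,\phi\,dx+\int_{\partial\Om}\cC_0\,\phi\,d\HH .
\end{equation}
Here $\cB_0=\Psi'(\rho)\rho^{1-\alpha}$ and $\cC_0=0$ in (I) and (II), whereas in (III)
\[
\cB_0=\Psi'(\rho)\rho^{1-n}-\frac{(n-1)\varphi(\rho)}\rho,\qquad\cC_0=\frac{\Lambda\varphi(\rho)}{\sqrt{1+|\nabla\psi|^2}} .
\]
Both functions are set equal to $0$ outside $\{\rho<2R\}$. In $\{\rho<R\}$, $\cB_0$ equals $\varphi(\rho)$ in (I) and (II), and vanishes in (III). In $\{R<\rho<2R\}$ it is negative and bounded.

If $\phi$ is bounded and vanishes near the origin, \eqref{id} follows from \eqref{model}, \eqref{model3} and the divergence theorem. In (III) one works in the variables $z$ and first smooths $\varphi$, whose derivative drops out by \eqref{model3}. For a general bounded $\phi$, multiply by $\min\{1,(\rho/s-1)_+\}$. The error due to the gradient of this factor is at most $c\|\phi\|_\infty\Psi(2s)$, which tends to $0$ as $s\to0$. For unbounded $\phi\ge0$, truncate and use monotone convergence, noting that $\phi$ is integrable on $\{R<\rho<2R\}$. Splitting $\phi$ into its positive and negative parts proves \eqref{id}, with absolutely convergent integrals.

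In $\Om'$, let $a=1/|\nabla\rho|$, $e=a\nabla\rho$ and $\mathbf v=-X/b(w(\rho))$. These functions are bounded, and $\mathbf v\cdot e\ge a\ge1$. Define $\cA(x,0)=0$ and, for $\xi\ne0$,
\[
\cA(x,\xi)=\frac{b(a|\xi|)}{|\xi|}\Big((\mathbf v\cdot e)\,\xi+(e\cdot\xi)\,\mathbf v-(\mathbf v\cdot\xi)\,e\Big).
\]
Outside $\Om'$, let $\cA(x,\xi)=b(|\xi|)\xi/|\xi|$. Then $\cA(x,\nabla u)=X$, and $\cA$ has the stated bounds. Finally, let $\cB=\zeta\cB_0$ and $\cC=\zeta\cC_0$, where $\zeta(x,t)=\min\{1,(2t/u(x)-1)_+\}$ if $u(x)>0$, and $\zeta=0$ otherwise.
\end{proof}

\subsection{Concentrating profiles}

\begin{lemma}\label{l:sup}
Let $\bar\varphi:(0,R)\to[0,\infty]$ be non-increasing. Let $\varphi_j=\min\{\bar\varphi,L_j\}\chi_{(0,r_j)}$, where $0<L_j<\infty$, $r_j\to0$, and $0<k_j:=\Psi_{\varphi_j}(R)\to0$. Assume that $J(w_j)\to0$ and $b(w_j)\le y_{\varphi_j}\le c\,b(w_j)$, with $c$ independent of $j$. Then, after passing to a subsequence, $\varphi=\sup_j\varphi_j$ and $w=\sup_jw_j$ satisfy \eqref{pair}.
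\end{lemma}

\begin{proof}
Choose the subsequence so that $r_j$ decreases, $k_1\le k_*/2$, $k_{j+1}\le k_j/2$ and $\sum_jJ(w_j)<\infty$. Then $\Psi_\varphi(R)\le k_*$, $J(w)<\infty$ and $b(w)\le y_\varphi$.

Let $r_{j+1}\le r<r_j$, with $r_0=R$. On $(0,r)$, the largest of $\varphi_1,\dots,\varphi_j$ is one and the same function, namely the one with the largest $L_i$. The remaining functions contribute to $\Psi_\varphi(r)$ at most $\sum_{i>j}k_i\le2k_{j+1}=2\Psi_{\varphi_{j+1}}(r)$. Hence $y_\varphi\le3\sup_iy_{\varphi_i}\le3c\,b(w)$.
\end{proof}

The next lemma provides profiles of prescribed height and small energy.

\begin{lemma}\label{l:bub}
Fix $\lambda>1$, and let $c_\lambda=1-\lambda^{-1/(\alpha-1)}$. For $\sigma\ge1$ and $t>0$, set
\[
T=H^{-1}(\sigma t),\qquad k=\frac{(2/c_\lambda)^{\alpha-1}}{\sigma^\alpha t},\qquad\bar r=\Big(\frac k{\lambda b(T)}\Big)^{\frac1{\alpha-1}},\qquad\bar w(r)=\min\{T,b^{-1}(kr^{1-\alpha})\}.
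\]
If $t$ is large, independently of $\sigma$, then $\bar r<R$ and
\[
\int_{\bar r}^R\bar w\,dr\ge2t,\qquad J(\bar w)\le c\,\sigma^{-\alpha},
\]
with $c$ independent of $\sigma$ and $t$.
\end{lemma}

\begin{proof}
Take $t\ge1$ so large that $T\ge1$ and $k\le k_*$. For $0<\tau<T$, the set $\{r\in(0,R):\bar w(r)>\tau\}$ is an interval $(0,\varrho(\tau))$, where
\[
\varrho(\tau)=\min\big\{R,(k/b(\tau))^{\frac1{\alpha-1}}\big\}.
\]
Since $k\le k_*$, we have $\varrho(\tau)\ge\lambda^{1/(\alpha-1)}\bar r$ and $\varrho(\tau)\ge(k/(1+b(\tau)))^{1/(\alpha-1)}$. Therefore
\[
\int_{\bar r}^R\bar w\,dr=\int_0^T(\varrho-\bar r)\,d\tau\ge c_\lambda\int_0^T\varrho\,d\tau\ge c_\lambda k^{\frac1{\alpha-1}}H(T)^{\alpha'}=2t .
\]
On $[1,\infty)$ one has $1+b\le c\,b$. Thus $\int_0^R\bar w=\int_0^T\varrho\le R+c\,k^{1/(\alpha-1)}H(T)^{\alpha'}\le c\,t$. Finally, $J(\bar w)\le k\int_0^R\bar w\le c\,\sigma^{-\alpha}$.
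\end{proof}

\subsection{The five cases}
Cases (a)--(c) use model (I) or (II). Cases (d) and (e) use model (III), with $\epsilon$ so small that $\Lambda$ is still less than the relevant index.

\smallskip
\emph{Cases {\rm(a)} and {\rm(d)}.} Take $\bar\varphi(r)=f^*(c_0r^\alpha)$ in case (a), and $\bar\varphi(r)=g^*(c_1r^{n-1})/\Lambda$ in case (d). Then, respectively,
\[
y_{\bar\varphi}(r)=\frac{s^{1/\alpha}f^{**}(s)}{\kappa_0}\ \text{ with }s=c_0r^\alpha,\qquad
y_{\bar\varphi}(r)=\frac{g^{**}(s)}\Lambda\ \text{ with }s=c_1r^{n-1}.
\]
The assumption on the index gives $\int_0b^{-1}(y_{\bar\varphi})\,dr=\infty$.

Fix any sequence $r_j\to0$ in $(0,R)$. Let $h_j(L)=\int_0^Rb^{-1}(y_\varphi)\,dr$, where $\varphi=\min\{\bar\varphi,L\}\chi_{(0,r_j)}$. The function $h_j$ is non-decreasing. It tends to $0$ as $L\to0$ and, by monotone convergence, to $\infty$ as $L\to\infty$. Choose $L_j$ with $h_j(L_j/2)\le1<h_j(L_j)$. Let $\varphi_j$ and $k_j$ be as in Lemma \ref{l:sup}, and write $y_j=y_{\varphi_j}$. Then
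\[
\int_0^Rb^{-1}(y_j/2)\,dr\le1<\int_0^Rb^{-1}(y_j)\,dr .
\]
So, for a suitable finite $M_j\ge0$, the function $w_j=\max\{b^{-1}(y_j/2),\min\{b^{-1}(y_j),M_j\}\}$ has integral $1$. It satisfies $b(w_j)\le y_j\le2b(w_j)$, and
\[
J(w_j)\le k_j\int_0^Rw_j\,dr=k_j\le\Psi_{\bar\varphi}(r_j)\to0 .
\]
Lemma \ref{l:sup} provides $\varphi\le\bar\varphi$ and $w$. Since $w_j\le b^{-1}(k_jr^{1-\alpha})$, the functions $w_j$ tend to $0$ uniformly away from $r=0$. Hence $\int_0^sw\ge1$ for every $s>0$, and $w$ is not integrable. The solution given by Lemma \ref{l:real} is thus unbounded. It satisfies the structure conditions with $\tilde f=\varphi(\rho)$ in case (a), and with $\tilde g=\Lambda\varphi(\rho)$ in case (d). By \eqref{model} and \eqref{model3}, $\tilde f^*\le f^*$ and $\tilde g^*\le g^*$.

\smallskip
\emph{Cases {\rm(b)} and {\rm(e)}.} Take $\lambda=2$ in case (b). In case (e), take $\lambda>1$ with $\lambda\Lambda<[F]_T$. Let $\sigma_j=j$, and let $t_j\to\infty$ be a sequence to be chosen. Denote by $T_j,k_j,r_j,\bar w_j$ the corresponding quantities $T,k,\bar r,\bar w$ of Lemma \ref{l:bub}. Put
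\[
L_j=\frac{k_j}{V(r_j)},\qquad\varphi_j=L_j\chi_{(0,r_j)},\qquad w_j=\min\{T_j,b^{-1}(y_{\varphi_j})\}.
\]
We have $y_{\varphi_j}\le\min\{\lambda b(T_j),k_jr^{1-\alpha}\}$, and $y_{\varphi_j}=k_jr^{1-\alpha}$ for $r\ge r_j$. Hence $b(w_j)\le y_{\varphi_j}\le\lambda b(w_j)$. Also $w_j\le\bar w_j$, with equality for $r\ge r_j$. By Lemma \ref{l:bub}, we may apply Lemma \ref{l:sup} with $\bar\varphi\equiv\infty$, and then Lemma \ref{l:real}. The resulting solution satisfies
\begin{equation}\label{high}
u\ge2t_j\quad\text{in }\{\rho<r_j\}
\end{equation}
for all $j$ in the subsequence, and is therefore unbounded.

It remains to choose $t_j$. In case (e), $L_j=\lambda\beta(\sigma_jt_j)$. By the definition of $[F]_T$, we can take $t_j\ge j$ with $\Lambda L_j\le F(t_j)$. In case (b), Lemma \ref{l:conj} gives
\[
L_j=\alpha\,(2b(T_j))^{\alpha'}k_j^{-\frac1{\alpha-1}}=\frac c{t_j}\big(\sigma_jt_j\beta(\sigma_jt_j)\big)^{\alpha'}\le\frac{A_\alpha(c'\sigma_jt_j)}{t_j},
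\]
where $c$ and $c'$ depend only on $\alpha$. By assumption, we can take $t_j\ge j$ with $L_j\le C(t_j)$. Together with \eqref{high}, these choices yield $\Lambda\varphi(\rho)\le F(u/2)$ in case (e), and $\varphi(\rho)\le C(u/2)$ in case (b). Since $\cB$ and $\cC$ vanish for $t\le u(x)/2$, conditions \eqref{hB} and \eqref{hC} follow.

\smallskip
\emph{Case {\rm(c)}.} The function $2\min\{t,1\}\int_{1/2}^1B(st)\,ds$ is continuous and non-decreasing, does not exceed $B(t)$, and is at least $B(t/2)$ for $t\ge1$. Hence we may assume that $B$ is continuous.

Let $t_j=2^j$ and $s_j=A_\alpha^{-1}(B(t_j))/t_j$. As \eqref{osg} fails, $\sum_{j\ge j_0}s_j^{-\alpha}<\infty$ for large $j_0$. Define $\sigma_j$ by
\[
\sigma_j^{-\alpha}=\sum_{i\ge j}\big(\tfrac34\big)^{i-j}s_i^{-\alpha}.
\]
Then $\sigma_j\le s_j$, $\sum_j\sigma_j^{-\alpha}<\infty$ and $\sigma_{j+1}^{-\alpha}\le\frac43\sigma_j^{-\alpha}$. Enlarge $j_0$ if necessary, and let $T_j,k_j,r_j,\bar w_j$, for $j\ge j_0$, be given by Lemma \ref{l:bub} with $\lambda=\frac32$. The sequence $T_j$ increases, $k_{j+1}\le k_j/\lambda$, and $A(T_j)=A_\alpha(\sigma_jt_j)\le B(t_j)$. Set
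\[
w=\sup_{j\ge j_0}\bar w_j,\qquad U(r)=t_{j_0}+\int_r^Rw .
\]
By Lemma \ref{l:bub}, $J(w)<\infty$ and $U(r_j)\ge2t_j$.

Given $r\in(0,R)$, choose $j\ge j_0$ with $t_j\le U(r)<2t_j$. Then $r>r_j$. For $i\le j$ we have $\bar w_i(r)\le T_j$. The same holds for $i>j$, because
\[
k_ir^{1-\alpha}\le\lambda^{-1}k_jr_j^{1-\alpha}=b(T_j).
\]
Thus $A(w(r))\le A(T_j)\le B(U(r))$.

Let $u=U(\rho)$ in $\{\rho<R\}$, and $u=t_{j_0}$ elsewhere. This function is unbounded, belongs to $V^1K^A(\Om)$, and satisfies $A(|\nabla u|)\le B(u)$ a.e. The Carath\'eodory function
\[
\cA(x,t,\xi)=\big(A(|\xi|)-B(|t|)\big)_+\frac\xi{|\xi|^2},\qquad\cA(x,t,0)=0,
\]
fulfills \eqref{hA} and $|\cA|\le b(|\xi|)$, and $\cA(x,u,\nabla u)=0$ a.e. So $u$ is a weak solution with $\cB=0$ and $\cC=0$. This completes the proof of Theorem \ref{t:nec}. \qed

\end{document}
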